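\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cont{\mathfrak c}
\def\res{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}

\title[The size of countably compact groups]{Van Douwen's problem on the size of countably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $|G|^\omega=|G|$ for every countably compact group $G$ of size at least $\beth_\omega$. Thus a 1980 question of van Douwen, known to have consistent counterexamples of size below $2^{\cont}$, has a positive answer for all sufficiently large groups. Under the Singular Cardinal Hypothesis the bound $\beth_\omega$ can be lowered to $2^{\cont}$. If CH holds as well, we solve the problem completely: an infinite cardinal $\kappa$ is the size of a countably compact group if and only if $\kappa^\omega=\kappa$ or $\cont\le\kappa\le2^{\cont}$. As an application, we show that the Dikranjan--Shakhmatov description of countably compact abelian groups of size at most $2^{\cont}$ is independent of ZFC.
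\end{abstract}

\maketitle

All topological groups are Hausdorff, and they need not be abelian. We write $e$ for the identity element, $\Z(2)$ for the group of order two and $A^{(\kappa)}$ for the direct sum of $\kappa$ copies of $A$. The set of functions from $\gamma$ to $\delta$ is ${}^\gamma\delta$. We put $\cont=2^\omega$. For an infinite cardinal $\lambda$, its $\alpha$-th successor is $\lambda^{+\alpha}$, and $\beth_\omega(\lambda)=\sup\{\lambda,2^\lambda,2^{2^\lambda},\dots\}$. Finally, $\beth_\omega=\beth_\omega(\omega)$.

\section{Preliminaries}

A space is {\em countably compact\/} if each sequence in it has a cluster point. Countably compact groups are pseudocompact, and pseudocompact groups are {\em precompact\/}, that is, they are subgroups of compact groups \cite{CR}. The Peter--Weyl theorem gives the following.

\begin{fact}\label{PW}
Let $U$ be a neighborhood of $e$ in a precompact group $G$. There exist a continuous homomorphism $\pi$ from $G$ to a compact metrizable group $K$ and a neighborhood $W$ of the identity of $K$ such that $\pi^{-1}(W)\subseteq U$. In particular, $U$ contains a closed normal subgroup of $G$ of index at most $\cont$.
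\end{fact}

\begin{example}\label{Sigma}
For an infinite cardinal $\lambda$, let $\Sigma(\lambda)$ consist of the elements of $\Z(2)^\lambda$ with countable support. This is a dense sequentially compact subgroup of size $\lambda^\omega$. Hence:
\begin{itemize}
\item[(i)] every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$ is the size of a countably compact group;
\item[(ii)] if $\lambda^\omega\le\kappa\le2^\lambda$, then $\Z(2)^{(\kappa)}$ admits a pseudocompact group topology, because every group between $\Sigma(\lambda)$ and $\Z(2)^\lambda$ is pseudocompact.
\end{itemize}
\end{example}

\begin{fact}[\cite{vD}]\label{vD}
The size of an infinite pseudocompact group $G$ is at least $\cont$, and it is not a strong limit cardinal of countable cofinality. In particular, GCH implies that $|G|^\omega=|G|$.
\end{fact}

By Example \ref{Sigma}(ii), GCH cannot be omitted here. Van Douwen asked whether countable compactness makes a difference.

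\begin{question}[\cite{vD}]\label{Q}
Does every infinite countably compact group $G$ satisfy $|G|^\omega=|G|$? Is the cofinality of $|G|$ at least uncountable?
\end{question}

Tomita \cite{T} obtained by forcing a countably compact group of size $\aleph_\omega$. Dikranjan and Shakhmatov \cite{DS05} built models of CH, with $2^{\cont}$ arbitrarily large, in which every cardinal between $\cont$ and $2^{\cont}$ is the size of a countably compact group. We know of no earlier result that excludes any of the cardinals from Example \ref{Sigma}(ii). Our main result, Theorem \ref{main}, shows that Question \ref{Q} has a positive answer in ZFC for every group of size at least $\beth_\omega$. Smaller groups are treated in Theorems \ref{small}, \ref{CH} and \ref{spectrum}.

The Singular Cardinal Hypothesis (SCH) will be used through the next fact. Recall that SCH holds in every generic extension of the constructible universe $L$ by set forcing, and that its failure requires large cardinals; see \cite{J}.

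\begin{fact}[{\cite[Theorem 5.22]{J}}]\label{SCH}
Assume SCH. If $\rho$ is infinite, $\mu>2^\rho$ and $\cf\mu>\rho$, then $\mu^\rho=\mu$.
\end{fact}

We also need two cardinal characteristics of the continuum; see \cite{B}. The cardinal $\mathfrak d$ is the least size of a family $\mathcal D\subseteq{}^\omega\omega$ such that every $g\in{}^\omega\omega$ is pointwise bounded by a member of $\mathcal D$. The cardinal $\mathfrak r_\sigma$ is the least size of a family $\mathcal R$ of infinite subsets of $\omega$ such that every sequence in the Cantor set (equivalently, in any compact metrizable space) converges along some member of $\mathcal R$. Throughout the paper,
$$
\tau=\max\{\mathfrak d,\mathfrak r_\sigma\}.
$$
Thus $\omega_1\le\tau\le\cont$.

\section{Infinite products indexed by a tree}\label{tree}

Dikranjan, Shakhmatov and Sp\v ev\'ak call a sequence in a topological group {\em productive\/} when its partial products converge. In \cite[Theorem 6.1]{DSS} they arrange convergent infinite products along a binary tree in order to obtain $\cont$ distinct elements of a group. We would like to do the same along a tree with $|G|^\omega$ branches.

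A countably compact group may have no nontrivial convergent sequences \cite{HMRS}, so we must replace limits by cluster points. Cluster points coming from different branches may coincide. For this reason we attach to each branch a whole function whose values are cluster points, and we count these functions.

\begin{lemma}\label{blocks}
Let $F$ be an infinite group, $I$ a set and $\nu$ a cardinal with $|I\times\nu|\le|F|$. There exists a map $x:I\times\nu\to F$ such that
$$
x(t,\xi)^{-1}x(t,\eta)\ne x(t',\xi)^{-1}x(t',\eta)\quad\text{whenever }t\ne t'\text{ and }\xi\ne\eta.
$$
\end{lemma}

\begin{proof}
Well-order $I\times\nu$ so that each element has fewer than $|F|$ predecessors. Choose each value of $x$ outside $YYY$, where $Y$ consists of the earlier values and their inverses. An equality of the forbidden kind involves four distinct arguments of $x$, and it would put the value at the last of them in the corresponding set $YYY$.
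\end{proof}

Until the end of Section \ref{separation} we fix a countably compact group $G$, closed normal subgroups $H_0\subseteq H_1\subseteq\cdots$ of $G$, and infinite cardinals $\nu$ and $\delta$ such that
$$
\nu\le\delta\le|G/H_n|\quad\text{for every }n\in\omega.
$$
Let $H=\bigcup_nH_n$. Only the case $H=\{e\}$ is needed for Question \ref{Q}; the general case is used in Section \ref{rank}.

Apply Lemma \ref{blocks} to each group $G/H_n$ with $I={}^n\delta$, and lift the resulting elements to $G$. This gives $x(t,\xi)\in G$, for $t\in\bigcup_n{}^n\delta$ and $\xi<\nu$, such that the elements
$$
y(t,\xi,\eta)=x(t,\xi)^{-1}x(t,\eta)
$$
satisfy
\begin{equation}\label{distinct}
y(t,\xi,\eta)H_n\ne y(t',\xi,\eta)H_n\quad\text{for distinct }t,t'\in{}^n\delta\text{ and distinct }\xi,\eta<\nu.
\end{equation}

\begin{definition}
Let $S(\nu)$ be the set of all sequences $s=((\xi_n,\eta_n):n\in\omega)$ with $\xi_n,\eta_n<\nu$ and $\xi_n\ne\eta_n$. For $b\in{}^\omega\delta$ and $s\in S(\nu)$ define
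$$
p_0(b,s)=e,\qquad p_{n+1}(b,s)=p_n(b,s)\,y(b\res n,\xi_n,\eta_n),
$$
and fix a cluster point $z(b,s)$ of the sequence $(p_n(b,s):n\in\omega)$. We say that $s$ {\em separates $b$ from $a$\/} if $z(b,s)H\ne z(a,s)H$.
\end{definition}

Note that $p_n(b,s)$ depends on $s$ only through $s\res n$. The same is true of
$$
q_n(b,a,s)=p_n(b,s)^{-1}p_n(a,s).
$$

\begin{lemma}\label{two:steps}
If $a,b\in{}^\omega\delta$, $s\in S(\nu)$ and $a\res m\ne b\res m$, then $q_n(b,a,s)\notin H_m$ for some $n\in\{m,m+1\}$.
\end{lemma}

\begin{proof}
Otherwise $p_n(a,s)H_m=p_n(b,s)H_m$ for both $n=m$ and $n=m+1$. Cancelling in $G/H_m$ gives $y(a\res m,\xi_m,\eta_m)H_m=y(b\res m,\xi_m,\eta_m)H_m$, contrary to \eqref{distinct}.
\end{proof}

\section{Separating one branch from many others}\label{separation}

The cluster points $z(b,s)$ are now fixed. We show that a suitable $s$ separates a given branch from many other branches at once. We make the factors tend to $e$ along a decreasing sequence of subgroups, which forces the partial products to be Cauchy with respect to these subgroups; compare \cite[Theorem 5.1]{DSS}.

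\begin{lemma}\label{many}
Let $\theta$ be an infinite cardinal such that $\nu>2^\theta$. If $b\in{}^\omega\delta$ and $B\subseteq{}^\omega\delta\setminus\{b\}$ has size at most $\theta$, then some $s\in S(\nu)$ separates $b$ from every member of $B$.
\end{lemma}

\begin{proof}
By recursion we define the terms $(\xi_n,\eta_n)$ of $s$, together with closed normal subgroups $N_0\supseteq N_1\supseteq\cdots$ of $G$ of index at most $2^\theta$.

At step $n$ the elements $q_n(b,a,s)$ are already determined. Consider all $a\in B$ and $m\le n$ with $q_n(b,a,s)\notin H_m$. For each such pair, since $H_m$ is closed, Fact \ref{PW} gives a closed normal subgroup $N$ of index at most $\cont$ with $q_n(b,a,s)N\cap H_m=\emptyset$. Let $N_n$ be the intersection of these subgroups and of all $N_j$ with $j<n$ (an empty intersection being $G$). Its index is at most $2^\theta$, and
\begin{equation}\label{avoid}
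q_n(b,a,s)N_n\cap H_m=\emptyset\quad\text{whenever }a\in B,\ m\le n\text{ and }q_n(b,a,s)\notin H_m.
\end{equation}
The map $\xi\mapsto(x(a\res n,\xi)N_n:a\in B\cup\{b\})$ takes at most $(2^\theta)^\theta<\nu$ values. Choose distinct $\xi_n,\eta_n<\nu$ with the same image. Then
$$
y(a\res n,\xi_n,\eta_n)\in N_n\quad\text{for all }a\in B\cup\{b\}.
$$
This finishes the recursion.

For $a\in B\cup\{b\}$ and $k\ge n$, the element $p_k(a,s)$ lies in the closed set $p_n(a,s)N_n$. Hence so does $z(a,s)$. As $N_n$ is normal,
\begin{equation}\label{coset}
z(b,s)^{-1}z(a,s)\in q_n(b,a,s)N_n\quad\text{for all }a\in B\text{ and }n\in\omega.
\end{equation}
Let $a\in B$. For every sufficiently large $m$ we have $a\res m\ne b\res m$, so Lemma \ref{two:steps}, \eqref{avoid} and \eqref{coset} yield $z(b,s)^{-1}z(a,s)\notin H_m$. The subgroups $H_m$ increase, and therefore $z(b,s)^{-1}z(a,s)\notin H$.
\end{proof}

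For countably many branches, a much smaller supply of sequences $s$ suffices.

\begin{lemma}\label{countable}
Let $\nu=\omega$. There exists $S\subseteq S(\omega)$ of size at most $\tau$ with the following property: if $b\in{}^\omega\delta$ and $B\subseteq{}^\omega\delta\setminus\{b\}$ is countable, then some $s\in S$ separates $b$ from every member of $B$.
\end{lemma}

\begin{proof}
Take families $\mathcal R$ and $\mathcal D$ of sizes $\mathfrak r_\sigma$ and $\mathfrak d$ as in the definitions of these cardinals. For $A\in\mathcal R$ and $g\in\mathcal D$ define $s(A,g)=((\xi_n,\eta_n):n\in\omega)$ as follows. Put $l_0=0$. Given $l_n$, let $\xi_n<\eta_n$ be the first two members of $A$ that are at least $\max\{l_n,g(l_n)\}$, and put $l_{n+1}=\eta_n+1$. The numbers $l_n$ increase, $l_n\ge n$, and all entries of $s(A,g)\res n$ are smaller than $l_n$. Let
$$
S=\{s(A,g):A\in\mathcal R,\ g\in\mathcal D\}.
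$$

Given $b$ and $B$, write $B\cup\{b\}=\{a_i:i\in\omega\}$ with $a_0=b$, allowing repetitions. Let $D$ be the countable subgroup generated by all $x(a_i\res n,k)$ with $i,n,k\in\omega$. Apply Fact \ref{PW} to the neighborhoods $q^{-1}(G\setminus H_m)$, where $m\in\omega$ and $q\in D\setminus H_m$, and take the diagonal product. We obtain a continuous homomorphism $\pi$ from $G$ to a compact metrizable group $K$ such that $\pi(q)\notin\overline{\pi(H_m)}$ for all such $m$ and $q$. A two-sided invariant compatible metric on $K$ induces, via $\pi$, a continuous two-sided invariant pseudometric $d$ on $G$. Thus $d(q,H_m)>0$ whenever $q\in D\setminus H_m$.

For $l\in\omega$ let $F_l$ be the set of all $q_n(b,a_i,s)$, where $i,n\le l$ and all entries of $s\res n$ are smaller than $l$. This is a finite subset of $D$. Choose real numbers $\varepsilon_0\ge\varepsilon_1\ge\dots>0$ such that
\begin{equation}\label{eps}
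\varepsilon_l<d(q,H_m)\quad\text{whenever }m\le l\text{ and }q\in F_l\setminus H_m.
\end{equation}
Since $K^{\omega\times\omega}$ is compact and metrizable, there exists $A\in\mathcal R$ such that the sequence $(\pi(x(a_i\res n,k)):k\in A)$ converges for all $i,n\in\omega$. Hence there exists $g\in\mathcal D$ such that
$$
d(e,y(a_i\res n,k,k'))<2^{-n-2}\varepsilon_l\quad\text{whenever }i,n\le l,\ k,k'\in A\text{ and }k,k'\ge g(l).
$$

Let $s=s(A,g)$, and let the numbers $l_n$ be as above. For $i\le n\le j$ we have
$$
d(p_j(a_i,s),p_{j+1}(a_i,s))<2^{-j-2}\varepsilon_{l_j}\le2^{-j-2}\varepsilon_{l_n}.
$$
Summing over $j$ and using the continuity of $d$, we get $d(z(a_i,s),p_n(a_i,s))\le\varepsilon_{l_n}/2$. This applies also to $a_0=b$, so the invariance of $d$ gives
\begin{equation}\label{near}
d\bigl(z(b,s)^{-1}z(a_i,s),\,q_n(b,a_i,s)\bigr)\le\varepsilon_{l_n}\quad\text{for }i\le n.
\end{equation}

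Let $a_i\in B$, and let $m\ge i$ be so large that $a_i\res m\ne b\res m$. By Lemma \ref{two:steps}, there is $n\ge m$ with $q_n(b,a_i,s)\in F_{l_n}\setminus H_m$. Now \eqref{eps} and \eqref{near} yield $z(b,s)^{-1}z(a_i,s)\notin H_m$. As this holds for all large $m$, the sequence $s$ separates $b$ from $a_i$.
\end{proof}

\section{A covering property of cardinals}

\begin{definition}
Let $\mu,\rho,\theta$ be infinite cardinals with $\rho\le\mu$. We write $C(\mu,\rho,\theta)$ if there exists a family $\mathcal P$ of at most $\mu$ subsets of $\mu$ such that every subset of $\mu$ of size at most $\rho$ is the union of at most $\theta$ members of $\mathcal P$.
\end{definition}

The next lemma turns separation into a bound on the number of branches. Counting functions that differ modulo an ideal is familiar from the work of Galvin and Hajnal \cite{GH}.

\begin{lemma}\label{count}
Assume $C(\mu,\rho,\theta)$, and let $|S|\le\rho$ and $|Z|\le\mu$. Let $(f_b:b\in I)$ be a family of functions from $S$ to $Z$. Suppose that for every $b\in I$ and every $B\subseteq I\setminus\{b\}$ of size at most $\theta$ there exists $s\in S$ with $f_b(s)\ne f_a(s)$ for all $a\in B$. Then $|I|\le\mu$.
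\end{lemma}

\begin{proof}
Identify $S\times Z$ with a subset of $\mu$ and each function with its graph. Let $\mathcal P$ witness $C(\mu,\rho,\theta)$. Given $b\in I$, write $f_b=\bigcup_{i<\theta}P_i$ with $P_i\in\mathcal P$.

Suppose that each $P_i$ is contained in some $f_{a_i}$ with $a_i\ne b$. Then at every point of $S$ the function $f_b$ agrees with some $f_{a_i}$, contrary to our assumption. So there exists $P(b)\in\mathcal P$ that is contained in $f_b$ and in no $f_a$ with $a\ne b$. The map $b\mapsto P(b)$ is injective.
\end{proof}

\begin{lemma}\label{easy:cover}
Let $\rho\le\mu$ be infinite cardinals.
\begin{itemize}
\item[(i)] If $\mu^\rho=\mu$, then $C(\mu,\rho,\omega)$.
\item[(ii)] $C(\mu,\rho,\omega)$ implies $C(\mu^+,\rho,\omega)$.
\item[(iii)] If $\mu=\sup_n\mu_n$ and $C(\mu_n,\rho,\omega)$ for all $n\in\omega$, then $C(\mu,\rho,\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
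(i) Take all subsets of $\mu$ of size at most $\rho$.

(ii) Copy a witnessing family onto each ordinal $\gamma$ with $\mu\le\gamma<\mu^+$, and take the union of the copies. Every subset of $\mu^+$ of size at most $\rho$ is contained in some such $\gamma$.

(iii) Take the union of the witnessing families, and use $X=\bigcup_n(X\cap\mu_n)$ for $X\subseteq\mu$.
\end{proof}

For large $\mu$ we use the Revised GCH Theorem of Shelah, which is a theorem of ZFC.

\begin{theorem}[\cite{Sh}]\label{RGCH}
Let $\lambda$ be an infinite cardinal and $\mu\ge\beth_\omega(\lambda)$. For every sufficiently large regular cardinal $\rho<\beth_\omega(\lambda)$ there exists a family $\mathcal P_\rho$ of $\mu$ subsets of $\mu$, each of size $\rho$, such that every subset of $\mu$ of size $\rho$ is covered by fewer than $\rho$ members of $\mathcal P_\rho$.
\end{theorem}

The following reformulation is well known. We derive it for completeness.

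\begin{corollary}\label{cover}
If $\lambda$ is infinite and $\mu\ge\beth_\omega(\lambda)$, then there exists $\theta$ with $\lambda\le\theta<\beth_\omega(\lambda)$ such that $C(\mu,\rho,\theta)$ holds for every infinite $\rho<\beth_\omega(\lambda)$.
\end{corollary}

\begin{proof}
Choose $\theta$ in this interval so that $\mathcal P_\rho$ exists for all regular $\rho$ with $\theta<\rho<\beth_\omega(\lambda)$. By recursion on infinite $\rho<\beth_\omega(\lambda)$ we find a family $\mathcal Q_\rho$ of at most $\mu$ subsets of $\mu$, each of size at most $\rho$, such that every subset of $\mu$ of size at most $\rho$ is covered by at most $\theta$ of them.

For $\rho\le\theta$ take the singletons. Let $\rho>\theta$, and let $\mathcal Q$ be the union of the earlier families. Put $\mathcal E=\mathcal P_\rho$ if $\rho$ is regular, and $\mathcal E=\mathcal Q$ otherwise. Every $X\subseteq\mu$ of size at most $\rho$ is covered by fewer than $\rho$ members of $\mathcal E$; in the singular case $\theta\cdot\cf\rho$ members suffice.

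Write $\mathcal E=\{E_\alpha:\alpha<\mu\}$. The set of indices of such a cover has size less than $\rho$, so it is covered by at most $\theta$ members of $\mathcal Q$. Hence we may take $\mathcal Q_\rho=\{\bigcup_{\alpha\in Q}E_\alpha:Q\in\mathcal Q\}$.

Since $2^\rho\le\mu$, the family of all subsets of members of $\mathcal Q_\rho$ witnesses $C(\mu,\rho,\theta)$.
\end{proof}

\section{The size of countably compact and initially $\lambda$-compact groups}

\begin{theorem}\label{index}
Let $H_0\subseteq H_1\subseteq\cdots$ be closed normal subgroups of a countably compact group $G$, and let $H=\bigcup_nH_n$. Let $\delta$ and $\mu$ be infinite cardinals such that $|G/H|\le\mu$ and $|G/H_n|\ge\delta$ for all $n\in\omega$. Then $\delta^\omega\le\mu$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\ge\beth_\omega$;
\item[(b)] $C(\mu,\tau,\omega)$ holds.
\end{itemize}
\end{theorem}

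\begin{proof}
(a) If $\delta<\beth_\omega$, then $\delta^\omega<\beth_\omega\le\mu$. Assume that $\delta\ge\beth_\omega$. Take $\theta$ from Corollary \ref{cover} with $\lambda=\omega$, and carry out the construction of Section \ref{tree} with $\nu=(2^\theta)^+$. The set $S=S(\nu)$ has size $\rho=\nu^\omega<\beth_\omega$, so $C(\mu,\rho,\theta)$ holds.

For $b\in{}^\omega\delta$ define $f_b:S\to G/H$ by $f_b(s)=z(b,s)H$. By Lemma \ref{many}, these functions satisfy the assumption of Lemma \ref{count}. Therefore, $\delta^\omega\le\mu$.

(b) Carry out the construction with $\nu=\omega$, and take $S$ from Lemma \ref{countable}. Define $f_b$ by the same formula, and apply Lemma \ref{count} with $\rho=\tau$ and $\theta=\omega$.
\end{proof}

We can now answer Question \ref{Q} for all large groups, without any assumption beyond ZFC.

\begin{theorem}\label{main}
For a cardinal $\kappa\ge\beth_\omega$ the following conditions are equivalent:
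\begin{itemize}
\item[(i)] there exists a countably compact group of size $\kappa$;
\item[(ii)] $\kappa^\omega=\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) is Theorem \ref{index}(a) with $H_n=\{e\}$ and $\delta=\mu=\kappa$. The implication (ii)$\to$(i) is Example \ref{Sigma}(i).
\end{proof}

\begin{theorem}\label{small}
A countably compact group $G$ satisfies $|G|^\omega=|G|$ in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda\le|G|<\lambda^{+\omega_1}$ for some infinite cardinal $\lambda$ with $\lambda^\tau=\lambda$ (for example, $\lambda=2^{\cont}$);
\item[(ii)] SCH holds and $|G|\ge2^\tau$ (for example, $|G|\ge2^{\cont}$).
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu=|G|$. By Theorem \ref{index}(b) with $H_n=\{e\}$ and $\delta=\mu$, the property $C(\mu,\tau,\omega)$ implies $\mu^\omega=\mu$.

(i) By Lemma \ref{easy:cover} and induction, $C(\lambda^{+\alpha},\tau,\omega)$ holds for all $\alpha<\omega_1$.

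(ii) Suppose that $\mu^\omega>\mu$. Then $\mu>2^\tau\ge\cont$, so $\cf\mu=\omega$ by Fact \ref{SCH}. Write $\mu=\sup_n\mu_n$ with successor cardinals $\mu_n>2^\tau$. Fact \ref{SCH} gives $\mu_n^\tau=\mu_n$. Now $C(\mu,\tau,\omega)$ holds by Lemma \ref{easy:cover}, a contradiction.
\end{proof}

These theorems leave one interval above $2^{\cont}$ undecided in ZFC. A negative answer to the next question would require the failure of SCH.

\begin{question}
Does $|G|^\omega=|G|$ hold in ZFC for countably compact groups with $(2^{\cont})^{+\omega_1}\le|G|<\beth_\omega$?
\end{question}

A space is {\em initially $\lambda$-compact\/} if each of its open covers of size at most $\lambda$ has a finite subcover. For $\lambda=\omega$ this is countable compactness. Using transfinite products, we extend the implication (i)$\to$(ii) of Theorem \ref{main} to every $\lambda$.

\begin{theorem}
Let $\lambda$ be an infinite cardinal. Every initially $\lambda$-compact group $G$ of size at least $\beth_\omega(\lambda)$ satisfies $|G|^\lambda=|G|$.
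\end{theorem}

\begin{proof}
Let $\mu=|G|$. Suppose that $\mu^\lambda>\mu$, and let $\chi$ be the least cardinal with $\mu^\chi>\mu$. Then $\omega\le\chi\le\lambda$. Take $\theta$ from Corollary \ref{cover}, and put $\nu=(2^\theta)^+$. For each $\gamma<\chi$ we have $|{}^\gamma\mu|\le\mu$, so Lemma \ref{blocks} provides elements $x(t,\xi)\in G$ for $t\in{}^\gamma\mu$ and $\xi<\nu$. Define $y(t,\xi,\eta)$ as before.

Let $S$ be the set of sequences $s=((\xi_\gamma,\eta_\gamma):\gamma<\chi)$ of pairs of distinct elements of $\nu$. Note that $|S|=\nu^\chi<\beth_\omega(\lambda)$. For $b\in{}^\chi\mu$ and $s\in S$ define $p_\gamma(b,s)$ for $\gamma\le\chi$. At zero and at successors use the formulas of Section \ref{tree}. At a limit $\gamma$, use initial $\lambda$-compactness to choose
$$
p_\gamma(b,s)\in\bigcap_{\beta<\gamma}\overline{\{p_\alpha(b,s):\beta\le\alpha<\gamma\}},
$$
making the choice depend only on $b\res\gamma$ and $s\res\gamma$.

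Let $B\subseteq{}^\chi\mu\setminus\{b\}$ have size at most $\theta$. We construct $s$ and a decreasing sequence of closed normal subgroups $N_\gamma$ ($\gamma<\chi$) of index at most $2^\theta$. At step $\gamma$, use Fact \ref{PW} and $\chi\le\theta$ to choose $N_\gamma$ so that $p_\gamma(a,s)N_\gamma\ne p_\gamma(b,s)N_\gamma$ for each $a\in B$ with $p_\gamma(a,s)\ne p_\gamma(b,s)$. Then, as in Lemma \ref{many}, choose $\xi_\gamma\ne\eta_\gamma$ with $y(a\res\gamma,\xi_\gamma,\eta_\gamma)\in N_\gamma$ for all $a\in B\cup\{b\}$.

Since cosets of $N_\gamma$ are closed, induction on $\beta$ gives $p_\beta(a,s)\in p_\gamma(a,s)N_\gamma$ whenever $\gamma<\chi$, $\gamma\le\beta\le\chi$ and $a\in B\cup\{b\}$. Given $a\in B$, pick $\alpha<\chi$ with $a\res\alpha\ne b\res\alpha$. As in Lemma \ref{two:steps}, $p_\gamma(a,s)\ne p_\gamma(b,s)$ for some $\gamma\in\{\alpha,\alpha+1\}$. Hence $p_\chi(a,s)\ne p_\chi(b,s)$.

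Lemma \ref{count}, applied to the functions $s\mapsto p_\chi(b,s)$, now yields $\mu^\chi\le\mu$, a contradiction.
\end{proof}

\section{The free rank of countably compact abelian groups}\label{rank}

For an abelian group $G$ we write $r_0(G)$ for its free rank and $t(G)$ for its torsion subgroup, and we let $G[n]=\{g\in G:ng=0\}$. A non-torsion pseudocompact abelian group satisfies $r_0(G)\ge\cont$ \cite{DS98}, and so $|G/t(G)|=r_0(G)$.

\begin{theorem}\label{free:rank}
Let $G$ be a non-torsion countably compact abelian group, and let $\delta=\min\{|mG|:m\ge1\}$.
\begin{itemize}
\item[(i)] If $r_0(G)\ge\beth_\omega$, then $r_0(G)=\delta=\delta^\omega$.
\item[(ii)] In general, $\delta\le r_0(G)^\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
The closed subgroups $H_n=G[n!]$ increase, their union is $t(G)$, and $|G/H_n|=|n!G|\ge\delta\ge r_0(G)$. For (i), apply Theorem \ref{index}(a) with $\mu=r_0(G)$. For (ii), apply Lemma \ref{easy:cover}(i) and Theorem \ref{index}(b) with $\mu=r_0(G)^\tau$.
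\end{proof}

Abelian groups admitting a pseudocompact group topology have recently been described in \cite{DDS}. They need not obey the restrictions above.

\begin{example}
Let $\lambda=2^{\beth_\omega}$ and $G=\Q^{(\lambda)}\oplus(\Q/\Z)^{(2^\lambda)}$. Then $G$ admits a pseudocompact group topology by \cite[Theorem 7.1]{DS98}, and $|G|^\omega=|G|$. Nevertheless, {\em $G$ admits no countably compact group topology\/}, by Theorem \ref{free:rank}(i).
\end{example}

\section{An example}

In this section we show that, under CH, the bound $2^{\cont}$ in Theorem \ref{small}(ii) is the right one. No forcing is involved.

\begin{theorem}\label{CH}
Assume CH. If $\kappa_n$ are infinite cardinals with $\kappa_n^\omega=\kappa_n\le2^{\cont}$ for all $n\in\omega$, then $\Z(2)^{\omega_1}$ has a countably compact subgroup of size $\sup_n\kappa_n$.
\end{theorem}

The device of controlling a sequence on a final segment of the coordinates goes back to Hajnal and Juh\'asz \cite{HJ}. We have only $\omega_1$ coordinates, and there may be $2^{\cont}$ sequences to handle. We shall therefore treat simultaneously all sequences having the same trace on the first countably many levels of a tree, in the spirit of Fedorchuk's inverse limit constructions \cite{F}.

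Assume CH. Let $T=\bigcup_{\gamma<\omega_1}{}^\gamma2$ and $T_\alpha=\bigcup_{\gamma\le\alpha}{}^\gamma2$. Then $|T|=\omega_1$. Suppose that $Y\subseteq{}^{\omega_1}2$ is countable, $\alpha<\omega_1$, and the restrictions $x\res\alpha$ ($x\in Y$) are pairwise distinct. Call a function $v:T\to\Z(2)$ {\em $(Y,\alpha)$-simple\/} if
\begin{itemize}
\item $v$ vanishes outside $\{x\res\gamma:x\in Y,\ \gamma<\omega_1\}$, and
\item $v(x\res\gamma)=v(x\res\alpha)$ whenever $x\in Y$ and $\alpha\le\gamma<\omega_1$.
\end{itemize}
The $(Y,\alpha)$-simple functions form a closed subgroup of $\Z(2)^T$. It is metrizable, because its elements are determined by a fixed countable set of coordinates. A $(Y,\alpha)$-simple function is also $(Y',\alpha')$-simple whenever $Y'\supseteq Y$ is countable, $\alpha\le\alpha'<\omega_1$, and the members of $Y'$ have distinct restrictions to $\alpha'$.

Choose $X_n\subseteq{}^{\omega_1}2$ of size $\kappa_n$. Let $V_n$ be the set of functions that are $(Y,\alpha)$-simple for some countable $Y\subseteq X_n$ and some $\alpha$. By the preceding remarks, $V_n$ is a subgroup of $\Z(2)^T$, and each of its countable subsets lies in a compact metrizable subgroup of $V_n$. Moreover, $\kappa_n\le|V_n|\le\kappa_n^\omega\cdot\cont=\kappa_n$.

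We regard the elements of $V=\bigoplus_nV_n$ as functions on $\omega\times T$, and we call the sets $\{n\}\times T$ {\em columns\/}. The {\em height\/} of a nonzero function supported on finitely many columns is the largest $n$ such that it does not vanish on the $n$-th column. If $E\subseteq\omega\times T$ meets each column in a finite set, then
$$
\psi_E(v)=\sum_{t\in E}v(t)
$$
defines a homomorphism $\psi_E:V\to\Z(2)$ which is continuous on each $V_0\oplus\dots\oplus V_n$.

\begin{definition}
A {\em pattern\/} is a pair $(\alpha,w)$, where $\alpha<\omega_1$ and $w=(w_k:k\in\omega)$ is a sequence of nonzero functions from $\omega\times T_\alpha$ to $\Z(2)$ such that:
\begin{itemize}
\item[(i)] the support of each $w_k$ is countable and meets only finitely many columns;
\item[(ii)] the heights of the functions $w_k$ strictly increase;
\item[(iii)] the sequence $(w_k(t):k\in\omega)$ is eventually constant for every $t\in\omega\times T_\alpha$.
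\end{itemize}
A sequence $(v_k:k\in\omega)$ in $V$ is a {\em lift\/} of this pattern if each $v_k$ extends $w_k$ and, for all $n\in\omega$ and $u\in T\setminus T_\alpha$, the sequence $(v_k(n,u):k\in\omega)$ either is identically zero or equals $(w_k(n,u\res\alpha):k\in\omega)$.
\end{definition}

In a lift, $v_k$ has the same height as $w_k$.

\begin{claim}\label{lifts}
Every sequence in $V$ with unbounded heights has a subsequence that is a lift of a pattern.
\end{claim}

\begin{proof}
Pass to a subsequence $(v_k)$ with strictly increasing heights. Choose $\alpha<\omega_1$ and countable sets $Y_n\subseteq X_n$ such that the $n$-th component of $v_k$ is $(Y_n,\alpha)$-simple for all $n$ and $k$. Let $w_k$ be the restriction of $v_k$ to $\omega\times T_\alpha$.

Let $u\in T\setminus T_\alpha$. If $u$ is a restriction of a member of $Y_n$, then $v_k(n,u)=w_k(n,u\res\alpha)$ for all $k$. Otherwise $v_k(n,u)=0$ for all $k$. Conditions (i) and (ii) are now clear. The union of the supports of the functions $w_k$ is countable, so a diagonal subsequence satisfies (iii) as well.
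\end{proof}

By CH we can list all patterns as $\{P_\beta:\beta<\omega_1\}$ and write $\omega\times T=\{t_\xi:\xi<\omega_1\}$.

\begin{claim}\label{characters}
There exist sets $E_\xi\subseteq\omega\times T$ $(\xi<\omega_1)$, each meeting every column in a finite set, such that these sets and the homomorphisms $\varphi_\xi=\psi_{E_\xi}$ have the following properties.
\begin{itemize}
\item[(a)] If $t_\xi$ lies in the $n$-th column, then $E_\xi\cap((n+1)\times T)=\{t_\xi\}$.
\item[(b)] Let $\beta<\omega_1$, let $\Xi\subseteq\omega_1\setminus\beta$ be finite, and let $N\ge1$ be an integer. There exist a finite set $K\subseteq\omega\setminus N$ and a map $c:K\to\Z(2)^\Xi$, taking every value at least $N$ times, such that for every lift $(v_k)$ of $P_\beta$ the map
$$
k\mapsto(\varphi_\eta(v_k):\eta\in\Xi)-c(k)
$$
is constant on $K$. (The constant may depend on the lift.)
\end{itemize}
\end{claim}

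\begin{proof}
Item (b) is trivial for $\Xi=\emptyset$. We define $E_\xi$ by recursion on $\xi$, securing at stage $\xi$ the instances of (b) in which $\xi$ is the largest member of the finite set.

At stage $\xi$, list in order type $\omega$ all triples $(\beta,\Xi,N)$ with $\beta\le\xi$, $\Xi\subseteq\xi\setminus\beta$ finite and $N\ge1$. We construct integers $n_0<n_1<\cdots$ and finite sets $F_j\subseteq n_j\times T$ with $F_{j+1}\cap(n_j\times T)=F_j$. Put $F_0=\{t_\xi\}$ and $n_0=n+1$, where $t_\xi$ lies in the $n$-th column.

Suppose that $F_j$ and $n_j$ are defined, and let $(\beta,\Xi,N)$ be the $j$-th triple. Write $P_\beta=(\alpha,w)$, and let $h_k$ be the height of $w_k$; thus $h_k\ge k$. By condition (iii) and the definition of a lift, there exists $N'\ge\max\{2N,n_j\}$ such that
\begin{equation}\label{constant}
\psi_{F_j}(v_k)=\psi_{F_j}(v_{N'})\quad\text{for every }k\ge N'\text{ and every lift }(v_k)\text{ of }P_\beta.
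\end{equation}
The inductive assumption gives $K$ and $c$ witnessing (b) for $(\beta,\Xi,N')$. Since $N'\ge2N$, there exists $c':K\to\Z(2)$ such that $(c,c'):K\to\Z(2)^{\Xi\cup\{\xi\}}$ takes every value at least $N$ times.

For each $l\in K$ choose $r_l\in\{h_l\}\times T_\alpha$ with $w_l(r_l)=1$. Since $w_k(r_l)=0$ for $k<l$, the matrix $(w_k(r_l))_{k,l\in K}$ is invertible over $\Z(2)$. Hence there exists $J\subseteq K$ such that
$$
\sum_{l\in J}w_k(r_l)=c'(k)\quad\text{for all }k\in K.
$$
Put $F_{j+1}=F_j\cup\{r_l:l\in J\}$ and $n_{j+1}=1+\max\{h_k:k\in K\}$. As $h_l\ge l\ge n_j$ for $l\in K$, these have the required properties.

Let $E_\xi=\bigcup_jF_j$. This set meets every column in a finite set and satisfies (a). In the notation of step $j$, let $(v_k)$ be a lift of $P_\beta$ and let $k\in K$. Since $v_k$ vanishes outside $n_{j+1}\times T$,
$$
\varphi_\xi(v_k)=\psi_{F_{j+1}}(v_k)=\psi_{F_j}(v_k)+c'(k).
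$$
By \eqref{constant}, the set $K$ and the map $(c,c')$ witness (b) for $(\beta,\Xi\cup\{\xi\},N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
Define $\Phi:V\to\Z(2)^{\omega_1}$ by $\Phi(v)=(\varphi_\xi(v):\xi<\omega_1)$. If $v\ne0$ has height $n$, choose $t_\xi$ in the $n$-th column with $v(t_\xi)=1$. Then $\varphi_\xi(v)=1$ by Claim \ref{characters}(a). So $\Phi$ is injective, and the group
$$
G=\Phi(V)+\Sigma(\omega_1)
$$
has size $\sup_n\kappa_n$.

Consider a sequence $(\Phi(v_k)+g_k)$ with $v_k\in V$ and $g_k\in\Sigma(\omega_1)$. Passing to a subsequence, we may assume that $(g_k)$ converges in $\Sigma(\omega_1)$. It remains to find a cluster point of $(\Phi(v_k))$ in $G$.

{\sl Case 1\/}. {\it All $v_k$ belong to $V_0\oplus\dots\oplus V_n$ for some $n$.} Then they lie in a compact subgroup of this group. Since $\Phi$ is continuous there, $(\Phi(v_k))$ has a cluster point in $\Phi(V)$.

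{\sl Case 2\/}. {\it The heights of the elements $v_k$ are unbounded.} By Claim \ref{lifts}, we may assume that $(v_k)$ is a lift of some $P_\beta$. By Claim \ref{characters}(b), the set
$$
\{k\in\omega:\varphi_\eta(v_k)=0\text{ for all }\eta\in\Xi\}
$$
is infinite for every finite $\Xi\subseteq\omega_1\setminus\beta$. The family of these sets is closed under finite intersections, so it is contained in a free ultrafilter. The limit of $(\Phi(v_k))$ along this ultrafilter in $\Z(2)^{\omega_1}$ vanishes on $\omega_1\setminus\beta$. It is therefore a cluster point belonging to $\Sigma(\omega_1)\subseteq G$.
\end{proof}

\section{Countably compact topologizations}

Under CH and SCH our results determine all possible sizes of countably compact groups.

\begin{theorem}\label{spectrum}
Assume CH and SCH. For an infinite cardinal $\kappa$ the following conditions are equivalent:
\begin{itemize}
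\item[(i)] there exists a countably compact group of size $\kappa$;
\item[(ii)] $\Z(2)^{(\kappa)}$ admits a countably compact group topology;
\item[(iii)] $\kappa^\omega=\kappa$ or $\cont\le\kappa\le2^{\cont}$.
\end{itemize}
In particular, Question \ref{Q} has a positive answer if and only if $2^{\cont}<\aleph_\omega$.
\end{theorem}

\begin{proof}
(ii)$\to$(i) is trivial, and (i)$\to$(iii) follows from Fact \ref{vD} and Theorem \ref{small}(ii).

(iii)$\to$(ii) If $\kappa^\omega=\kappa$, use $\Sigma(\kappa)$. Otherwise $\cont<\kappa\le2^{\cont}$, and $\cf\kappa=\omega$ by Fact \ref{SCH}. Write $\kappa=\sup_n\kappa_n$ with successor cardinals $\kappa_n>\cont$. Then $\kappa_n^\omega=\kappa_n$ by Fact \ref{SCH}, and Theorem \ref{CH} applies.

For the last assertion, note that CH gives $\aleph_n^\omega=\aleph_n$ for $1\le n<\omega$.
\end{proof}

For $\aleph_\omega$ there is no need for SCH.

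\begin{corollary}\label{aleph:omega}
If $2^{\cont}<\aleph_\omega$, then no countably compact group has size $\aleph_\omega$. Under CH the converse holds as well.
\end{corollary}

\begin{proof}
Use Theorem \ref{small}(i) with $\lambda=2^{\cont}$, and Theorem \ref{CH} with $\kappa_n=\aleph_{n+1}$.
\end{proof}

Trianon Fraga and Rodrigues \cite{TR} proved in ZFC that $\Z^{(\cont)}$ admits a countably compact group topology. Bellini, Hart, Rodrigues and Tomita \cite{BHRT} showed that $\Z^{(\kappa)}$ admits one for every infinite $\kappa=\kappa^\omega$, provided that there are $\cont$ incomparable selective ultrafilters (as there are under CH). They obtained the converse from GCH. Theorem \ref{main} removes GCH for large $\kappa$.

\begin{corollary}
Assume that there are $\cont$ incomparable selective ultrafilters, and let $\kappa\ge\beth_\omega$. Then $\Z^{(\kappa)}$ admits a countably compact group topology if and only if $\kappa^\omega=\kappa$.
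\end{corollary}

Castro-Pereira and Tomita \cite{CT} proved, under a hypothesis weaker than GCH, that every torsion abelian group with a pseudocompact group topology also has a countably compact one. Example \ref{Sigma}(ii) and Theorem \ref{main} show that some restriction on cardinal arithmetic is necessary for this.

\begin{corollary}
If $\lambda=\lambda^\omega\ge\beth_\omega$ and $2^\lambda>\lambda^{+\omega}$, then $\Z(2)^{(\lambda^{+\omega})}$ admits a pseudocompact group topology, but no countably compact one.
\end{corollary}

Every countably compact abelian group $G$ satisfies the following two conditions from \cite{DS05}:
\begin{itemize}
\item[\bf PS] either $r_0(G)\ge\cont$, or $G=G[n]$ for some $n\ge1$;
\item[\bf CC] for all $m,n\ge1$, the group $mG[n]$ is finite or has size at least $\cont$.
\end{itemize}
In the models of Dikranjan and Shakhmatov \cite{DS05}, these conditions are also sufficient for an abelian group of size at most $2^{\cont}$ to admit a countably compact group topology. For the related open problems in ZFC, see \cite{DS07}. Our last theorem uses the fact that $\tau$ can be smaller than $\cont$.

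\begin{theorem}\label{Sacks}
For every cardinal $\lambda$ of $L$ there is a cardinal-preserving generic extension of $L$ in which $\cont=\omega_2$, $2^{\cont}\ge\lambda$, and:
\begin{itemize}
\item[(i)] every infinite countably compact group $G$ satisfies $|G|^\omega=|G|$;
\item[(ii)] the group $\Q^{(\cont)}\oplus(\Q/\Z)^{(\cont^+)}$ admits no countably compact group topology.
\end{itemize}
\end{theorem}

\begin{proof}
First iterate Sacks forcing $\omega_2$ times with countable supports. This preserves cardinals and gives $\cont=2^{\omega_1}=\omega_2$ and $\mathfrak d=\mathfrak r_\sigma=\omega_1$; see \cite{BL} and \cite[Section 11.5]{B}.

Then add $\lambda$ Cohen subsets of $\omega_2$, using conditions of size at most $\omega_1$. This forcing adds no $\omega_1$-sequences, and it has the $\omega_3$-chain condition because $2^{\omega_1}=\omega_2$. So it preserves cardinals and all the equalities above, and it makes $2^{\cont}\ge\lambda$.

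In the final model $2^\tau=\cont$ and SCH holds. Item (i) follows from Fact \ref{vD} and Theorem \ref{small}(ii). The group in (ii) is divisible, has free rank $\cont$, and has size $\cont^+>\cont=\cont^\tau$. Hence Theorem \ref{free:rank}(ii) applies.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] The statement ``every abelian group of size at most $2^{\cont}$ satisfying {\bf PS} and {\bf CC} admits a countably compact group topology'' is independent of ZFC.
\item[(ii)] The existence of a countably compact group of size $\aleph_\omega$ is independent of ZFC together with $\cont<\aleph_\omega<2^{\cont}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The statement holds in the models of \cite{DS05}. It fails in the model of Theorem \ref{Sacks}, because $\Q^{(\cont)}\oplus(\Q/\Z)^{(\cont^+)}$ satisfies {\bf PS} and {\bf CC}.

(ii) Such a group exists under CH and $2^{\cont}>\aleph_\omega$, by Corollary \ref{aleph:omega}. It does not exist in the model of Theorem \ref{Sacks} with $\lambda=\aleph_{\omega+1}$.
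\end{proof}

\begin{question}
Can CH be replaced by Martin's Axiom in Corollary \ref{aleph:omega}?
\end{question}

The group operation is essential in Section \ref{tree}, while van Douwen proved Fact \ref{vD} for homogeneous spaces.

\begin{question}
Does every countably compact homogeneous Tychonoff space $X$ of size at least $\beth_\omega$ satisfy $|X|^\omega=|X|$?
\end{question}

\end{document}
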